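\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tphi}{\widetilde{\varphi}}

\title{\bf Efficiently factoring polynomials over local fields\\ of small residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a monic separable polynomial of degree $d$ over the integers of a local field, and let $\delta$ be the valuation of its discriminant. If the residue characteristic $p$ exceeds $d$, then $F$ can be factored in time roughly $d\delta$ (Poteaux \& Weimann, ISSAC'22). For $p\le d$ the known bounds are quadratic in $\delta$. We remove the restriction on $p$. Over every local field, with residue field $\F_q$, we compute the irreducible factors of $F$ to precision $N$ in $\Ot(d\delta\log q+dN)$ expected operations, after one factorization over $\F_q$. We also compute an integral basis in $\Ot(d+d\delta\log q)$ expected operations.

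The obstacle for small $p$ is a long run of refinement steps, each of which corrects one digit of an approximate factor $\varphi$. We reduce a whole block of these steps to root finding in the field defined by $\varphi$, although that field changes during the block.
\end{abstract}

\noindent{\bf Keywords:} factor, $p$-adic, local field, wild ramification, key polynomial, integral basis.

\section{Introduction}

Factoring over a local field is a basic task of computational number theory. It is how one decomposes a prime in a number field, computes a ring of integers, or separates the branches of a plane curve. Polynomial time algorithms have long been known \cite{Chi87,CG00}. The best running times, however, depend on the residue characteristic.

Let $K$ be a finite extension of $\Q_p$, or $\F_q((t))$. Denote its ring of integers by $\cO$, a uniformizer by $\pi$, and its residue field by $\F_q$, of characteristic $p$. The valuation $v$ is normalized by $v(\pi)=1$.

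\smallskip\noindent
\textbf{Problem:} Let $F\in\cO[x]$ be monic and separable, of degree $d$, with $\delta:=v(\operatorname{disc}F)$. Compute its irreducible factors modulo $\pi^N$ in time softly linear in $d(\delta+N)$, apart from factoring over $\F_q$, with no hypothesis on $p$.

\smallskip
Hensel's lemma separates coprime factors of $F\bmod\pi$, so the work lies in the repeated ones. There one keeps an irreducible $\varphi$ such that a factor of $F$ is close to $\varphi^\ell$. A \emph{refinement step} improves $\varphi$ and leaves both $\deg\varphi$ and $\ell$ unchanged. When $p\nmid\ell$, an approximate $\ell$-th root skips all these steps. When $p\mid\ell$ this shortcut fails.

\smallskip
{\em We solve the problem for every $p$, and compute an integral basis within the same time.}

\smallskip\noindent
{\bf Example.} [$p\nmid\ell$] Let $p$ be odd and $F=(x-a)^2-\pi^{2k-1}$. All the digits of $a$ are read off from the coefficient $-2a$ of $x$.

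\smallskip\noindent
{\bf Example.} [$p\mid\ell$] Over $\F_2((t))$, let $F=(x+a)^2+t^k(x+a)+t^{2k-1}$, so that $\delta=2k$. The coefficient of $x$ says nothing about $a$. Finding $a$ one digit at a time takes up to $k$ refinement steps, at a total cost of order $k^2$.

\smallskip
In this example $\varphi$ is linear, and a fast root finder would do. Once $\deg\varphi>1$, refinement no longer takes place in a fixed field.

\smallskip\noindent
{\bf Example.} [the field moves] Over $\Q_2$, the polynomials $x^2+2$ and $x^2+2x+2$ differ in one digit. They define the non-isomorphic fields $\Q_2(\sqrt{-2})$ and $\Q_2(\sqrt{-1})$.

\subsection{Previously known results}

The fastest algorithms rest on the key polynomials of MacLane \cite{Mac36} and the frames of Okutsu \cite{Oku82}, in the form developed in \cite{GMN12,Pau10,GNP12}. For a small residue field, Bauch, Nart and Stainsby \cite{BNS13} proved the bound $O(d^{2+\epsilon}+d^{1+\epsilon}\delta^{2+\epsilon}+d^2N^{1+\epsilon})$.

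Poteaux and Weimann \cite{PW22} saved a factor $\delta$ by using approximate roots and a generalized Hensel lemma. Their cost is almost linear in $d(\delta+N)$, plus factorizations over finite fields, provided $p>d$. Under the same hypothesis they test irreducibility in time almost linear in $d+\delta$, and compute triangular integral bases in time almost linear in $d\delta$ \cite{PW24}. The method was carried over to Henselian fields in \cite{AGN25}, again with a condition on the residue characteristic. For $p\le d$, all the published bounds that we know contain a term of order $\delta^2$.

Root finding is better understood. The roots of a polynomial modulo $\pi^n$ form a few residue classes, which can be found efficiently \cite{BLQ13}. Over power series, divide and conquer on the precision makes this softly linear in $n$, in every characteristic \cite{Ale05,NRS17}. Treating the correction term of a factor as the unknown of a root-finding problem is a technique used in \cite{DMS19} for factoring modulo $p^4$.

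\subsection{Our results}

An \emph{operation} means $\Ot(\log q)$ bit operations, the cost of arithmetic in $\F_q$. In operation counts, $\Ot$ hides fixed powers of $\log(d+\delta+N)$ and $\log\log q$. The algorithms are Las Vegas. They do not need to know $\delta$, and they read $O(\delta+N)$ digits of each coefficient of $F$.

\begin{theorem}\label{thm1}
Let $F\in\cO[x]$ be monic and separable, and let $N\ge1$. Given the factorization of $F\bmod\pi$, the monic irreducible factors of $F$ can be computed modulo $\pi^N$, together with their ramification indices and residue degrees, in $\Ot(d\delta\log q+dN)$ expected operations.
\end{theorem}

\noindent{\bf Remarks. 1)} For $K=\Q_p$ and $p\le d$, this is $\Ot(d(\delta+N))$ bit operations.

{\bf 2)} The algorithm never divides by $\ell$. It treats tame and wild ramification alike, and it allows inseparable intermediate polynomials.

\smallskip
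The same computation gives the maximal order.

\begin{theorem}\label{thm2}
An $\cO$-basis of the integral closure of $\cO$ in $K[x]/\langle F\rangle$ can be computed in $\Ot(d+d\delta\log q)$ expected operations. It consists of at most $2\delta$ explicitly listed elements, together with $x^jH$ for $0\le j<d-\deg H$, where $H\in\cO[x]$ is one further polynomial.
\end{theorem}

\noindent{\bf Remark.} For $F\in\Z[x]$ this yields a $p$-integral basis at any prime $p$. Unlike the basis in \cite{PW24}, it need not be triangular.

\subsection{Proof technique: root finding in a moving field}

\noindent\textbf{Technique 1:} Let $\alpha$ be a root of $\varphi$ and $L=K(\alpha)$. If $\varphi(\xi)$ is small, then $a(\alpha)\mapsto a(\xi)$, for $\deg a<\deg\varphi$, is an embedding of $L$ up to a controlled relative error. So refining $\varphi$ is equivalent to root finding over $L$ for a certain number of digits. That number grows as $\varphi$ improves.

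\medskip\noindent\textbf{Technique 2:} We always compute with $F$ itself, and charge the work to its roots. A step taken at multiplicity $\ell$ increases the accuracy of $\varphi$ only by a factor $1+1/\ell$. But its cost is shared by $\ell$ times as many roots, and the two effects cancel.

\subsection{Proof overview}

\noindent\textbf{Proof idea of Theorem \ref{thm1}:} We grow a tree of \emph{cells}. A cell has a polynomial $\varphi$ of degree $m$ over an unramified extension of degree $f$, and accounts for $fm\ell$ roots of $F$. When $\ell=1$ it has isolated an irreducible factor. Otherwise we \emph{jump}, doing many refinement steps at once (Theorem \ref{thm-red}), and then \emph{split} the cell along the first side of its Newton polygon.

A cell costs about $d\,v(F'(\theta))/\ell$ for each of its roots $\theta$. Along any path of the tree, the sum of $1/\ell$ is polylogarithmic (Lemma \ref{lem-path}). Since $\sum_\theta v(F'(\theta))=\delta$, the total is about $d\delta$. Newton iteration then lifts all the factors together.

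\medskip\noindent\textbf{Proof idea of Theorem \ref{thm2}:} Each leaf supplies polynomials whose values have all the possible fractional valuations. Multiplying them by the cofactor makes them vanish on the other components. Their coordinates over $K$, suitably scaled, form the basis.

\section{Preliminaries}\label{sec-pre}

This section recasts, with proofs, the part of the MacLane--Okutsu theory that we need.

\smallskip{\bf Notation.} Extend $v$ to an algebraic closure $\Kb$. The letter $\theta$ always denotes a root of $F$. Put $\sigma_\theta:=v(F'(\theta))$. These numbers are nonnegative, invariant under conjugation, and have sum $\delta$. For monic $A,B\in\Kb[x]$, the resultant gives
\begin{equation}\label{eq-res}
\sum_{A(\xi)=0}v(B(\xi))=\sum_{B(\eta)=0}v(A(\eta)),
\end{equation}
where roots are counted with multiplicity.

Let $K'\subset\Kb$ be unramified of degree $f$ over $K$, with ring of integers $\cO'$ and residue field $\F'$. We present $\cO'$ as $\cO[T]/\langle g\rangle$, with $g$ monic and irreducible modulo $\pi$. Arithmetic in $\cO'/\pi^M$ then costs $\Ot(fM)$ operations. Over any commutative ring, the following take a softly linear number of ring operations \cite[Ch.~8--10]{GG13}: multiplication, division by a monic polynomial, expansion in powers of a monic polynomial, Taylor shift, remainder trees and multipoint evaluation.

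\smallskip{\bf Frames.} Take monic $\varphi_1,\dots,\varphi_k\in\cO'[x]$ of degrees $m_1,\dots,m_k$, where $1=m_1<\dots<m_{k+1}=m$ and each $m_i$ divides the next. Take also $\lambda_1,\dots,\lambda_k\in\Q$. For $J=(j_i)$ with $0\le j_i<m_{i+1}/m_i$, put
\[
B_J:=\prod_i\varphi_i^{j_i},\qquad \beta_J:=\sum_i j_i\lambda_i .
\]
These data form a \emph{frame} $\Phi$ of degree $m$ if the $m$ numbers $\beta_J$ lie in $\frac1m\Z$ and are distinct modulo $\Z$. The empty frame has degree $1$.

The $B_J$ are monic, of degrees $0,\dots,m-1$. For $a=\sum c_JB_J\in K'[x]$ of degree less than $m$, define
\[
w(a):=\min_J\,(v(c_J)+\beta_J).
\]
A point $\xi\in\Kb$ \emph{fits} $\Phi$ if $v(\varphi_i(\xi))=\lambda_i$ for all $i$. In that case $v(a(\xi))=w(a)$, because the nonzero terms of $a(\xi)$ have distinct valuations.

\begin{definition}[Cell]
A cell $\Gamma=(K',\Phi,\varphi,\tau,\kappa)$ consists of a frame $\Phi$ of degree $m$ over $K'$, a monic \emph{key} $\varphi\in\cO'[x]$ of degree $m$, and rationals $0\le\tau\le\kappa$ with $\tau\in\frac1m\Z$, such that:
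\begin{enumerate}
\item[(C1)] Every $\xi\in\Kb$ with $v(\varphi(\xi))>\tau$ fits $\Phi$.
\item[(C2)] The \emph{cluster} $C:=\{\theta: v(\varphi(\theta))>\kappa\}$ is nonempty. It is disjoint from its image under any $K$-automorphism of $\Kb$ that is not the identity on $K'$.
\end{enumerate}
\end{definition}

The \emph{orbit} $\widehat C$ is the set of $K$-conjugates of elements of $C$. By (C2), $|\widehat C|=f|C|$.

Fix a root $\alpha$ of $\varphi$. It fits $\Phi$, so $\varphi$ is irreducible and $L:=K'(\alpha)$ is totally ramified of degree $m$ over $K'$. Let $\varpi$ be a uniformizer of its ring of integers $\cO_L$, so $v(\varpi)=1/m$.

The next three lemmas use only (C1). Hence they stay valid when $K'$ is replaced by a larger unramified extension.

\begin{lemma}[Denominators]\label{lem-den}
Let $a\in K'[x]$ have degree less than $m$. For every $\xi\in\Kb$,
\[
v(a(\xi))\ \ge\ w(a)+\min\{0,\ v(\varphi(\xi))-\tau\}.
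\]
Consequently all coefficients of $a$ have valuation at least $w(a)-\tau$, and all $\lambda_i$ and $\beta_J$ lie in $[0,\tau]$.
\end{lemma}
\begin{proof}
We may assume $v(a(\xi))<w(a)+v(\varphi(\xi))-\tau$. Then $u:=\varphi(\xi)/a(\xi)$ satisfies $v(u)+w(a)>\tau$. The polynomial $A:=\varphi-ua$ is monic of degree $m$ and vanishes at $\xi$.

Choose a rational $\rho$ with $\tau<\rho<v(u)+w(a)$, different from $v(\varphi(\eta))$ for every root $\eta$ of $A$. Take $y\in\Kb$ with $v(y)=\rho$. Each root of $\varphi-y$ fits $\Phi$, so $A$ has valuation $\rho$ there. By \eqref{eq-res}, $\sum_\eta\min\{v(\varphi(\eta)),\rho\}=m\rho$. Thus $v(\varphi(\xi))\ge\rho>\tau$, and $v(a(\xi))=w(a)$.

For the second claim, choose an integral $\xi$ at which $v(a(\xi))$ equals the least valuation of a coefficient of $a$. Applying this claim to the monic polynomials $\varphi_i$ and $B_J$ gives $\lambda_i,\beta_J\le\tau$. These numbers are nonnegative because $\alpha$ is integral.
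\end{proof}

Suppose $M>\kappa$, and reduce the coefficients of $\varphi$ or of a $\varphi_i$ modulo $\pi^M$. This changes no value of valuation below $M$, so we still have a cell, with the same cluster. We therefore store keys and frames as exact polynomials with finitely many digits.

\begin{lemma}[Changing the key]\label{lem-key}
Let $\lambda>\tau$ and $e\ge1$. Let $b$ have degree less than $m$, with $w(b)\ge e\lambda$. Then $\tphi:=\varphi^e-b$ has integral coefficients, and for all $\xi\in\Kb$,
\[
\min\{v(\tphi(\xi)),\,e\lambda\}=e\min\{v(\varphi(\xi)),\,\lambda\}.
\]
\end{lemma}
\begin{proof}
Integrality follows from Lemma \ref{lem-den}. Put $\rho=v(\varphi(\xi))$. If $\rho\ge\lambda$, then $\xi$ fits $\Phi$ and both sides equal $e\lambda$. If $\rho<\lambda$, then Lemma \ref{lem-den} gives $v(b(\xi))\ge e\lambda+\min\{0,\rho-\tau\}>e\rho$, and both sides equal $e\rho$.
\end{proof}

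\begin{lemma}[Approximate embedding]\label{lem-emb}
Suppose $v(\varphi(\xi))>\tau$. Define $\iota_\xi:L\to\Kb$ by $\iota_\xi(a(\alpha))=a(\xi)$ for $\deg a<m$. This map is $K'$-linear and preserves $v$. For all $z_1,\dots,z_n\in L$,
\[
v\Big(\iota_\xi\big(\textstyle\prod_i z_i\big)-\prod_i\iota_\xi(z_i)\Big)\ \ge\ \sum_i v(z_i)+v(\varphi(\xi))-\tau .
\]
\end{lemma}
\begin{proof}
Both $\alpha$ and $\xi$ fit $\Phi$, so $\iota_\xi$ preserves $v$. By induction it suffices to treat $n=2$. Let $a,b$ have degree less than $m$, and write $ab=r+u\varphi$ with $\deg r,\deg u<m$. Evaluating at $\alpha$ gives $w(r)=w(a)+w(b)$. Evaluating at a point where $\varphi$ has valuation $\rho>\tau$ then gives $w(u)+\rho\ge w(a)+w(b)$. Letting $\rho$ decrease to $\tau$, we get $w(u)\ge w(a)+w(b)-\tau$. The difference to be bounded is $-u(\xi)\varphi(\xi)$.
\end{proof}

\smallskip{\bf Newton polygons.} Expand $F=\sum_i a_i\varphi^i$ with $\deg a_i<m$, and define
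\[
\mu(\lambda):=\min_i\,(w(a_i)+i\lambda).
\]
This function is concave and piecewise linear.

\begin{lemma}[Counting roots]\label{lem-count}
For $\lambda\ge\tau$ we have $m\,\mu(\lambda)=\sum_\theta\min\{v(\varphi(\theta)),\lambda\}$.
\end{lemma}
\begin{proof}
By continuity, assume that $\lambda>\tau$ is rational, is not a breakpoint of $\mu$, and differs from every $v(\varphi(\theta))$. Take $y$ with $v(y)=\lambda$. At each root $\xi$ of $\varphi-y$, exactly one term of $\sum a_i(\xi)y^i$ has least valuation. So $v(F(\xi))=\mu(\lambda)$. Apply \eqref{eq-res} to $\varphi-y$ and $F$.
\end{proof}

The \emph{multiplicity} $\ell$ of $\Gamma$ is the slope of $\mu$ just to the right of $\kappa$. By Lemma \ref{lem-count}, $|C|=m\ell$, and so $fm\ell\le d$. Put
\[
\lambda(\Gamma):=\min_{\theta\in C}v(\varphi(\theta)),\qquad \sigma(\Gamma):=\min_{\theta\in C}\sigma_\theta .
\]
Thus $\lambda(\Gamma)$ is the first breakpoint of $\mu$ after $\kappa$, or $\infty$ if there is none. Between $\kappa$ and $\lambda(\Gamma)$ we have $\mu(\lambda)=w(a_\ell)+\ell\lambda\ge\ell\lambda$.

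\begin{lemma}[Precision]\label{lem-prec}
For finite $\lambda$ with $\kappa\le\lambda\le\lambda(\Gamma)$, we have $\mu(\lambda)-\lambda\le\sigma(\Gamma)$. If $\ell\ge2$, then $\lambda(\Gamma)$ is finite and
\[
\ell\,\lambda(\Gamma)\le\mu(\lambda(\Gamma))\le2\sigma(\Gamma).
\]
\end{lemma}
\begin{proof}
Let $\theta\in C$. The product rule and $\lambda_i\le\tau$ give $v(B_J'(\theta))\ge\beta_J-\tau$, hence $v(a_i'(\theta))\ge w(a_i)-\lambda$. So every term of
$F'=\sum_i(a_i'\varphi^i+ia_i\varphi^{i-1}\varphi')$
has valuation at least $\mu(\lambda)-\lambda$ at $\theta$.

If $\ell\ge2$, the $m\ell$ distinct elements of $C$ cannot all be roots of $\varphi$, so $\lambda(\Gamma)$ is finite. At $\lambda=\lambda(\Gamma)$ we have $\lambda\le\mu(\lambda)/2$, and the first claim gives the second.
\end{proof}

\section{Main Results: Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Refinement to root finding}

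Fix a cell $\Gamma$ and $\lambda\in\frac1m\Z$ with $\kappa<\lambda\le\lambda(\Gamma)$. We want a correction $b$ such that $\varphi-b$ is much smaller than $\varphi$ on the whole cluster. Define
\[
G(Y):=\sum_i a_i(\alpha)Y^i,\qquad E(Y):=\varpi^{-m\mu(\lambda)}\,G(\varpi^{m\lambda}Y).
\]
Then $E\in\cO_L[Y]$ has degree at most $d/m$, and $E\bmod\varpi$ has degree exactly $\ell$. For $c\in\cO_L$ and an integer $r\ge0$, call the pair $(c,r)$ \emph{full} if
\[
E(c+\varpi^rY)\equiv0 \bmod \varpi^{r\ell}\quad\text{in }\cO_L[Y].
\]

\begin{theorem}[Reduction theorem]\label{thm-red}
Let $c\in\cO_L$, and let $b\in K'[x]$ be the polynomial of degree less than $m$ with $b(\alpha)=\varpi^{m\lambda}c$. Replacing $\varphi$ by $\tphi:=\varphi-b$ gives a cell with the same cluster, and leaves $\mu$ unchanged on $[\tau,\lambda]$. Moreover, if $0\le r\ell\le m(\lambda-\tau)$, then
\[
v(\tphi(\theta))\ge\lambda+\tfrac rm\ \text{ for all }\theta\in C
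\qquad\Longleftrightarrow\qquad (c,r)\text{ is full}.
\]
\end{theorem}
\begin{proof}
Since $w(b)\ge\lambda$, the first assertion follows from Lemma \ref{lem-key} with $e=1$ and Lemma \ref{lem-count}. Let $\tilde\mu$ be the function $\mu$ of the new cell. Put $\lambda^+=\lambda+r/m$ and $\mu^+=\mu(\lambda)+r\ell/m$. By Lemma \ref{lem-count},
\[
m\big(\tilde\mu(\lambda^+)-\mu(\lambda)\big)=\sum_{\theta\in C}\big(\min\{v(\tphi(\theta)),\lambda^+\}-\lambda\big).
\]
The sum has $m\ell$ terms, each at most $r/m$. So the left condition in the theorem says that $\tilde\mu(\lambda^+)\ge\mu^+$.

Write $G(b(\alpha)+Y)=\sum_jg_jY^j$, and put $\mu^*(\rho)=\min_j(v(g_j)+j\rho)$. The right condition says that $\mu^*(\lambda^+)\ge\mu^+$.

We now compare $\tilde\mu$ with $\mu^*$. Let $\rho>\lambda^+$ be rational and a breakpoint of neither. Choose $\xi$ such that $y:=\tphi(\xi)$ has valuation $\rho$. By Lemma \ref{lem-key}, $v(\varphi(\xi))\ge\lambda$, so $\iota=\iota_\xi$ is defined. We have
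\[
v(F(\xi))=\tilde\mu(\rho),\qquad v\Big(\sum_j\iota(g_j)y^j\Big)=\mu^*(\rho).
\]
Since $\varphi(\xi)=b(\xi)+y$, the difference of these two elements is
\[
\sum_{i\ge j}\binom ij\Big(a_i(\xi)\,b(\xi)^{i-j}-\iota\big(a_i(\alpha)\,b(\alpha)^{i-j}\big)\Big)y^j .
\]
By Lemma \ref{lem-emb}, each term has valuation at least
\[
w(a_i)+i\lambda+(\lambda-\tau)\ \ge\ \mu(\lambda)+\lambda-\tau\ \ge\ \mu^+ .
\]
Hence $\min\{\tilde\mu(\rho),\mu^+\}=\min\{\mu^*(\rho),\mu^+\}$. Let $\rho$ decrease to $\lambda^+$.
\end{proof}

\subsection{Finding the longest full pair}

We find full pairs by halving the precision, as in \cite{Ale05,NRS17}. The computation takes place in the presentation $\cO_L=\cO'[\varpi]$ of Appendix \ref{app-eis}. There, arithmetic modulo $\varpi^n$ costs $\Ot(f(m+n))$ operations.

\begin{algorithm}[H]
\caption{Finding a full pair $(c,r)$ with $r\le n$ as large as possible}\label{alg-centre}
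\begin{algorithmic}[1]
\Procedure{Centre}{$E\bmod\varpi^{n\ell}$, $n$}
\State If $n=0$, \Return $(0,0)$.
\State If $n=1$, \Return a full pair $(c,1)$ if there is one, and $(0,0)$ otherwise.
\State Put $n_1:=\lceil n/2\rceil$ and $(c_1,r_1):=$ \Call{Centre}{$E\bmod\varpi^{n_1\ell}$, $n_1$}.
\State If $r_1<n_1$, \Return $(c_1,r_1)$.
\State Put $E_1(Y):=\varpi^{-n_1\ell}E(c_1+\varpi^{n_1}Y)$ and $(c_2,r_2):=$ \Call{Centre}{$E_1$, $n-n_1$}.
\State \Return $(c_1+\varpi^{n_1}c_2,\ n_1+r_2)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-centre}
Algorithm \ref{alg-centre} is correct. For $n\ge1$ it takes $\Ot(df\,n\ell\log q)$ operations.
\end{lemma}
\begin{proof}
Over $\Kb$, write $E=E_0\prod_{i=1}^{\ell}(Y-y_i)$, where the $y_i$ are integral and $E_0$ reduces to a nonzero constant. By Gauss's lemma, the least valuation of a coefficient of $E(c+\varpi^rY)$ is $\sum_i\min\{v(y_i-c),r/m\}$. So $(c,r)$ is full exactly when $v(y_i-c)\ge r/m$ for all $i$.

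In particular, a full pair stays full when $r$ is lowered, which justifies Step 5. If $(c_1,n_1)$ is full, then $E_1\bmod\varpi$ again has degree $\ell$. The full pairs for $E$ with $r\ge n_1$ are then exactly the pairs $(c_1+\varpi^{n_1}c_2,n_1+r_2)$ with $(c_2,r_2)$ full for $E_1$. Finally, fullness for $r\le n$ depends only on $E\bmod\varpi^{n\ell}$. This proves correctness.

In Step 3, a full pair $(c,1)$ forces $E\equiv u(Y-c)^\ell\bmod\varpi$ for a unit $u$. Write $\ell=p^a\ell_0$ with $p\nmid\ell_0$. The coefficient of $Y^{\ell-p^a}$ is then $-u\ell_0c^{p^a}$ modulo $\varpi$. One exponentiation in $\F'$, costing $\Ot(f^2\log q)$, gives the only candidate for $c\bmod\varpi$. One Taylor shift tests it.

Apart from this exponentiation and its recursive calls, a call with parameter $n'$ cost $\Ot(\frac dm f(m+n'\ell))$ operations. There are $O(n)$ calls, and their parameters sum to $\Ot(n)$. Since $f\le d$, the bound follows.
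\end{proof}

\noindent{\bf The jump.} The procedure \textsc{Jump}$(\Gamma,\lambda)$ computes $(c,r)=\textsc{Centre}(E,n)$ for
\[
n:=\lfloor m(\lambda-\tau)/\ell\rfloor,
\]
and replaces $\varphi$ by $\varphi-b$ as in Theorem \ref{thm-red}.

Since $\tau<\lambda\le\mu(\lambda)$, it suffices to work modulo $\pi^M$ with $M=\lceil2\mu(\lambda)\rceil+2$. Rounding $b$ at this precision changes $c$ only by a multiple of $\varpi^r$. We convert the $O(d/m)$ elements $a_i(\alpha)$ to the presentation $\cO'[\varpi]$, and one element back. By Lemma \ref{lem-eis}, each conversion costs $\Ot(fm^2M)$. Also $n\ell\le m\lambda$. So a jump costs
\begin{equation}\label{eq-jump}
\Ot\big(dfm\,(\mu(\lambda)+1)\log q\big)
\end{equation}
operations.

\subsection{Splitting a cell}

This is the classical step of MacLane's method. We use only the first side of the Newton polygon, and we absorb residue extensions into $K'$.

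Let $\ell\ge2$ and $\lambda=\lambda(\Gamma)$. Let $e\ge1$ be least such that $h:=me\lambda$ is an integer. The indices attaining the minimum in $\mu(\lambda)$ are congruent modulo $e$. The largest is $\ell$, and the smallest is some $i_0<\ell$. In particular $e\le\ell$. Put $n_0=m\,w(a_{i_0})$, and define the \emph{residual polynomial}
\[
R(Z):=\sum_{j=0}^{(\ell-i_0)/e}\big(a_{i_0+je}(\alpha)\,\varpi^{jh-n_0}\bmod\varpi\big)Z^j\ \in\ \F'[Z].
\]
It is nonconstant, and $R(0)\ne0$. Let $A\in K'[x]$ have degree less than $m$ and satisfy $A(\alpha)=\varpi^h$. The procedure \textsc{Split}$(\Gamma)$ creates the following \emph{children}.
\begin{enumerate}
\item[(a)] If $i_0>0$, the child $(K',\Phi,\varphi,\tau,\lambda)$.
\item[(b)] One child for each distinct irreducible factor of $R$. Choose a root $\zeta$ of that factor. Let $K''/K'$ be unramified with residue field $\F'(\zeta)$, let $\hat\zeta\in K''$ lift $\zeta$, and put $\tphi:=\varphi^e-\hat\zeta A$. The child is
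\[
(K'',\Phi,\tphi,\tau,\lambda)\ \text{ if }e=1,\qquad
(K'',\Phi^+,\tphi,e\lambda,e\lambda)\ \text{ if }e>1,
\]
where $\Phi^+$ is $\Phi$ with $(\varphi,\lambda)$ appended.
\end{enumerate}
Note that $\tau$ changes only when the degree of the key grows. Below, a tilde marks the parameters of a child.

\begin{lemma}[Split]\label{lem-split}
The children are cells, and their orbits partition $\widehat C$. Each has $\tilde\kappa\le2\sigma(\Gamma)$. Computing them takes $\Ot(dfm(\sigma(\Gamma)+1)\log q)$ expected operations, plus $\Ot(d\tilde f\tilde m(\sigma(\Gamma)+1))$ for each child.
\end{lemma}
\begin{proof}
For $\xi$ with $v(\varphi(\xi))=\lambda$, let $z(\xi)$ be the residue of $\varphi(\xi)^e/A(\xi)$. By Lemma \ref{lem-emb}, the element $F(\xi)/(\iota_\xi(\varpi^{n_0})\varphi(\xi)^{i_0})$ is integral, with residue $R(z(\xi))$. Therefore
\begin{equation}\label{eq-resid}
v(F(\xi))>\mu(\lambda)\iff R(z(\xi))=0 .
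\end{equation}

Consider a child of type (b). By Lemma \ref{lem-key}, $v(\tphi(\xi))>e\lambda$ holds exactly when $v(\varphi(\xi))=\lambda$ and $z(\xi)=\zeta$. If $e>1$, then $\Phi^+$ is a frame of degree $me$, because $\lambda$ has order $e$ modulo $\frac1m\Z$. The equivalence just stated then gives (C1). If $e=1$, then (C1) follows directly from Lemma \ref{lem-key}.

The cluster of this child is nonempty. Indeed, by \eqref{eq-res}, \eqref{eq-resid}, and Lemmas \ref{lem-count} and \ref{lem-key},
\[
\sum_\theta v(\tphi(\theta))=\sum_{\tphi(\xi)=0}v(F(\xi))>me\,\mu(\lambda)=\sum_\theta\min\{v(\tphi(\theta)),e\lambda\}.
\]
The map $z$ commutes with $K'$-automorphisms. So the rest of (C2) follows from (C2) for $\Gamma$.

By Lemma \ref{lem-count}, exactly $mi_0$ roots have $v(\varphi(\theta))>\lambda$. If $i_0>0$, they form the cluster of the child of type (a), which is therefore a cell. For every other $\theta\in C$, \eqref{eq-resid} shows that $z(\theta)$ is a root of $R$. This root is conjugate over $\F'$ to exactly one chosen $\zeta$. By (C2), elements of $C$ that are conjugate over $K$ are conjugate over $K'$. Hence the orbits of the children partition $\widehat C$. By Lemma \ref{lem-prec}, $\tilde\kappa\le e\lambda\le\ell\lambda\le2\sigma(\Gamma)$.

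For the cost, we work modulo $\pi^M$ with $M=\lceil\mu(\lambda)\rceil+2=O(\sigma(\Gamma)+1)$. Since $M>\tilde\kappa$, the children may be rounded at this precision. Lemma \ref{lem-eis} gives $R$ and $A$ in $\Ot(dfmM)$ operations.

Let $n=\deg R\le\ell/e$. Then $nf\le d/m$. Also $\lambda\ge1/(me)$, so $n\le m\ell\lambda\le2m\sigma(\Gamma)$. Factoring $R$ by \cite{CZ81} therefore takes $\Ot(n^2f^2\log q)=\Ot(df\sigma(\Gamma)\log q)$ expected operations.

Finally, each child has $O(\tilde m)$ coefficients. By Lemma \ref{lem-unr}, constructing its field and writing these coefficients in it costs $\Ot(d\tilde f\tilde mM)$.
\end{proof}

\subsection{Algorithm to separate the factors}

Let $\overline F:=F\bmod\pi$ and $D:=\gcd(\overline F,\overline F{}')$. Let $S$ be the set of roots of $F$ whose residue is a multiple root of $\overline F$.

Multiplication by $F'$ on $\cO[x]/\langle F\rangle$ has determinant of valuation $\delta$. Modulo $\pi$, its kernel has dimension $\deg D$. So $\deg D\le\delta$. A root of $\overline F$ of multiplicity $j\ge2$ has multiplicity at least $j-1\ge j/2$ in $D$. Hence
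\begin{equation}\label{eq-S}
|S|\le2\delta,\qquad \sum_{\theta\in S}(\sigma_\theta+1)\le3\delta .
\end{equation}

\begin{algorithm}[H]
\caption{Separating the irreducible factors with roots in $S$}\label{alg-main}
\begin{algorithmic}[1]
\State Factor $D$. Lift each distinct irreducible factor to a monic $g\in\cO[T]$.
\State For each $g$, create a cell with $\cO'=\cO[T]/\langle g\rangle$, empty frame, $\varphi=x-T$, $\tau=\kappa=0$.
\While{some cell $\Gamma$ is unprocessed}
\State Compute its multiplicity $\ell$.
\If{$\ell=1$}
\State Output $\Gamma$ as a \emph{leaf}.
\Else
\State Compute $\lambda(\Gamma)$. If it lies in $\frac1m\Z$, call \textsc{Jump}$(\Gamma,\lambda(\Gamma))$.
\State Recompute $\lambda(\Gamma)$ for the current key, and call \textsc{Split}$(\Gamma)$.
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

The orbits of the initial cells partition $S$. So, for each $\theta\in S$, the cells whose orbit contains $\theta$ form a path. The next lemma is the heart of the analysis.

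\begin{lemma}[Harmonic sum]\label{lem-path}
Along the path of any $\theta\in S$, we have $\sum_\Gamma1/\ell(\Gamma)=O(\log^2(d+\delta))$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-split}, $fm\ell=\sum\tilde f\tilde m\tilde\ell$, summed over the children. So $\ell$ never increases along a path. Say that a cell \emph{stalls} if it has a child with $\tilde\ell=\ell$. That child is then the only one, and it has the same $K'$, $m$, $\tau$ and cluster.

The cells on the path that do not stall have distinct multiplicities. So do the stalling cells whose child does not stall. Together these contribute at most $2(1+\ln d)$.

It remains to treat cells $\Gamma$ that stall and whose child also stalls. Let $\varphi,\lambda$ and $\hat\varphi,\hat\lambda$ be the key and first breakpoint of $\Gamma$ and of its child, each taken before the jump. Both $\lambda$ and $\hat\lambda$ lie in $\frac1m\Z$, since otherwise there would be no jump and the split would have $e>1$.

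Let $(c,r)$ be the pair found by the jump at $\Gamma$. Then the child has $\tilde\kappa\ge\lambda+r/m$, and so
\[
\hat\lambda\ge\lambda+\frac{r+1}m .
\]
By construction, $\varphi-\hat\varphi$ has degree less than $m$ and $w(\varphi-\hat\varphi)\ge\lambda$. Suppose $(r+1)\ell\le m(\lambda-\tau)$. Then Theorem \ref{thm-red}, applied to $b=\varphi-\hat\varphi$, gives a full pair $(\hat c,r+1)$ within the range searched. This contradicts the maximality of $r$. Hence $(r+1)/m>(\lambda-\tau)/\ell$, and
\[
\hat\lambda-\tau\ >\ \Big(1+\frac1\ell\Big)(\lambda-\tau)\ \ge\ 2^{1/\ell}(\lambda-\tau).
\]

Consider a stretch of the path on which $m$ is constant. There $\tau$ is constant, and the first breakpoint increases from each cell to the next. At a stalling cell, $1/m\le\lambda-\tau\le\sigma_\theta\le\delta$, by Lemma \ref{lem-prec}. So the cells under consideration contribute at most $\log_2(d\delta)$ on this stretch. Finally, $m$ takes at most $1+\log_2d$ values.
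\end{proof}

\begin{theorem}\label{thm-alg}
Algorithm \ref{alg-main} terminates after $\Ot(d+d\delta\log q)$ expected operations. The orbits of its leaves partition $S$, and every leaf has $\kappa\le2\sigma(\Gamma)$.
\end{theorem}
\begin{proof}
Since $\ell\le d$, Lemma \ref{lem-path} shows that every path is finite. The partition claim follows from Lemma \ref{lem-split}. So does $\kappa\le2\sigma(\Gamma)$ for every cell, because $\sigma(\Gamma)$ does not decrease along a path.

Step 1 costs $\Ot(d+(\deg D)^2\log q)$, and $\deg D\le\min\{d,\delta\}$.

Consider a cell. Expanding $F\bmod\pi^M$ in powers of $\varphi$, and then in the $B_J$, gives all the numbers $\min\{w(a_i),M\}$ in $\Ot(dfM)$ operations. These determine $\mu$ at every $\lambda\ge0$ with $\mu(\lambda)<M$. We double $M$ until $\ell$ is determined and, if $\ell\ge2$, until $\lambda(\Gamma)$ is determined. By Lemma \ref{lem-prec} and $\kappa\le2\sigma(\Gamma)$, this happens with $M=O(\sigma(\Gamma)+1)$.

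Charge the creation of a child to that child. By \eqref{eq-jump} and Lemmas \ref{lem-prec} and \ref{lem-split}, each cell then costs $\Ot(dfm(\sigma(\Gamma)+1)\log q)$. Its orbit has $fm\ell$ elements, so
\[
fm\,(\sigma(\Gamma)+1)\ \le\ \frac1\ell\sum_{\theta\in\widehat C}(\sigma_\theta+1).
\]
Sum over the cells, exchange the two sums, and apply Lemma \ref{lem-path} and \eqref{eq-S}.
\end{proof}

\subsection{Wrapping up Theorems \ref{thm1} \& \ref{thm2}}

Fix a leaf $\Gamma$ and $\theta\in C$. Let $P$ be the minimal polynomial of $\theta$ over $K$, and put
\[
P^*:=\prod_{\theta'\in C}(x-\theta'),\qquad Q^*:=F/P^*,\qquad Q:=F/P,
\]
\[
\nu:=\mu(\kappa)-\kappa,\qquad s:=\lceil\nu+\tau\rceil .
\]
By Lemma \ref{lem-prec} and Theorem \ref{thm-alg}, $s\le3\sigma(\Gamma)+1$.

\begin{lemma}[Leaves]\label{lem-leaf}
The roots of $P$ are the elements of $\widehat C$. The field $K(\theta)=K'(\theta)$ has ramification index $m$ and residue degree $f$ over $K$, and $v(Q^*(\theta))=\nu$.

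There is $U\in\cO[x]$ with $\deg U<\deg P$ and $UQ\equiv\pi^s\bmod P$. We can compute $P^*$, $P$ and $U$ modulo $\pi^{2s+1}$ in $\Ot(dfm(\sigma(\Gamma)+1)\log q)$ operations.
\end{lemma}
\begin{proof}
The set $C$ has $m$ elements and is stable under $K'$-automorphisms. Since $\theta$ fits $\Phi$, the ramification index of $K'(\theta)/K'$ is at least $m$. So $P^*\in\cO'[x]$ is the minimal polynomial of $\theta$ over $K'$. It follows that $\widehat C$ is a single conjugacy class over $K$, of size $fm$. This gives the claims about $P$ and $K(\theta)$.

Let $\lambda$ be the least multiple of $1/m$ above $\kappa$. Then $w(\varphi-P^*)=v(\varphi(\theta))\ge\lambda$. By Theorem \ref{thm-red}, $P^*$ is itself a possible key, with the same $\nu$. For any key of a leaf, $\nu=w(a_1)$. For the key $P^*$ we have $a_1=Q^*\bmod P^*$. Hence $v(Q^*(\theta))=\nu$.

The correction $b=\varphi-P^*$ satisfies the left condition of Theorem \ref{thm-red} for every $r$. So \textsc{Jump}$(\Gamma,\lambda)$ attains $r=m(\lambda-\tau)$, and it can be repeated with $\lambda-\tau$ doubled. After logarithmically many jumps we reach $\lambda\ge3s+1+\tau$. Then $\varphi\equiv P^*\bmod\pi^{3s+1}$, by Lemma \ref{lem-den}. Throughout, $\mu(\lambda)=\nu+\lambda=O(\sigma(\Gamma)+1)$, so \eqref{eq-jump} gives the required cost.

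Since $s-\nu\ge\tau$, Lemma \ref{lem-den} gives $u\in\cO'[x]$ of degree less than $m$ with $uQ^*\equiv\pi^s\bmod P^*$. Likewise, for the current key, $\pi^s/a_1(\alpha)$ is represented by an integral polynomial $u_0$. We compute $u_0$ modulo $\pi^{3s+1}$ by Lemma \ref{lem-eis}. Then $u_0Q^*\equiv\pi^s\bmod\langle P^*,\pi^{3s+1}\rangle$. Multiplying by $u$ shows that $u_0\equiv u\bmod\pi^{2s+1}$.

Define $U$ by
\[
\frac UP=\sum_{\gamma\in\operatorname{Gal}(K'/K)}\frac{\gamma u}{\gamma P^*}.
\]
Then $U\in\cO[x]$ and $UQ=\sum_\gamma\gamma(uQ^*)$. For $\gamma\ne1$, the polynomial $\gamma Q^*$ vanishes at $\theta$, by (C2). So $U(\theta)Q(\theta)=\pi^s$, as required. By Lemma \ref{lem-unr}, we obtain all the conjugates of $u$ and $P^*$ in $\Ot(mf^2(s+1)\log q)$ operations. Adding the $f$ fractions along a binary tree gives $P$ and $U$ within the same bound.
\end{proof}

By \eqref{eq-S}, applying Lemma \ref{lem-leaf} to all the leaves costs $\Ot(d\delta\log q)$ operations.

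\begin{proof}[Proof of Theorem \ref{thm1}]
Run Algorithm \ref{alg-main} and apply Lemma \ref{lem-leaf}. The remaining irreducible factors $P$ of $F$ are the Hensel lifts of the simple factors of $\overline F$, and they are unramified. For these, take $s=0$ and $U=Q^{-1}\bmod P$. A remainder tree and the fast Euclidean algorithm give all such $U$ modulo $\pi$ in $\Ot(d)$ operations.

We now know every pair $(P,U)$ modulo $\pi^{2s+1}$, where $s\le3\delta+1$ depends on $P$. We finish by single-factor lifting (cf.\ \cite{GNP12}). Suppose $P_0$ and $U_0$ agree with $P$ and $U$ modulo $\pi^M$, where $M>2s$. Put
\[
P_1:=P_0+\pi^{-s}\,(U_0F\bmod P_0),\qquad
U_1:=\pi^{-s}\,\big(U_0(2\pi^s-U_0Q_1)\bmod P_1\big),
\]
where $Q_1$ is the quotient of $F$ by $P_1$, reduced modulo $P_1$.

Write $P=P_0+\pi^MV$. Then $F\equiv\pi^MVQ\bmod P_0$ and $U_0Q\equiv\pi^s\bmod\langle P_0,\pi^M\rangle$. Hence $P_1\equiv P\bmod\pi^{2M-s}$. Also
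\[
\pi^sU-U_0(2\pi^s-U_0Q)\equiv Q\,(U-U_0)^2\bmod P,
\]
so $U_1\equiv U\bmod\pi^{2M-2s}$. Each round therefore doubles $M-2s$, and $\lceil\log_2N\rceil$ rounds suffice.

A round needs only $F\bmod P_0$ and $F\bmod P_1^2$. Two remainder trees, at precision $O(\delta+N)$, supply these for all the factors together. So the lifting costs $\Ot(d(\delta+N))$ operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The integral closure $\mathcal M$ is the product of the rings of integers of the fields $K[x]/\langle P\rangle$. We first describe an exact basis.

Fix a leaf. For each index $J$ of its frame, put
\[
n_J:=\lfloor\nu+\beta_J\rfloor,\qquad W_J:=\pi^{-n_J}Q^*B_J=\sum_{k=0}^{f-1}W_{J,k}\,T^k,\qquad W_{J,k}\in K[x].
\]
Here $n_J\le s$, since $\beta_J\le\tau$. The values $W_J(\theta)$ have valuations $0,\frac1m,\dots,\frac{m-1}m$ in some order. So they form an $\cO'$-basis of the ring of integers of $K(\theta)$.

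Let $(t_k)$ be the basis dual to $(T^k)$ under the trace form. It is an $\cO$-basis of $\cO'$, because $K'/K$ is unramified. We have $W_{J,k}=\sum_\gamma\gamma(t_kW_J)$. By (C2), it follows that $W_{J,k}(\theta)=t_kW_J(\theta)$. Also $W_{J,k}$ vanishes at all roots of $F$ outside $\widehat C$. So the $fm$ polynomials $W_{J,k}$ form an $\cO$-basis of the component of $\mathcal M$ that belongs to $P$.

Next put $H:=\prod_{\theta\in S}(x-\theta)$. The polynomial $F/H$ is squarefree modulo $\pi$, so $\cO[x]/\langle F/H\rangle$ is integrally closed. In this ring $H$ is a unit, and $H$ vanishes on $S$. So the $x^jH$, for $0\le j<d-\deg H$, form a basis of the remaining components.

By Nakayama's lemma, a basis of $\mathcal M$ remains one when its elements are changed by elements of $\pi\cO[x]$. So we need $H$ only modulo $\pi$. There it is the product of the factors found in Step 1, raised to the multiplicities of their initial cells. Similarly, we need $Q^*B_J$ only modulo $\pi^{s+1}$. After Lemma \ref{lem-leaf}, these $m$ products cost $\Ot(dfm(s+1))$ operations per leaf. By \eqref{eq-S}, this totals $\Ot(d\delta)$, and there are $|S|\le2\delta$ elements $W_{J,k}$.
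\end{proof}

\section{Conclusion}

Approximate roots are not needed to factor over a local field in time about $d\delta$. Refinement of a key polynomial can be carried out in blocks, by root finding, in any residue characteristic. The resulting bounds for factors and integral bases cover the wildly ramified primes.

For $p>d$, irreducibility can be tested in time almost linear in $d+\delta$ \cite{PW22}. We do not obtain this for small $p$; Appendix \ref{app-bar} describes what is missing. We also leave open whether the complete factorization can be found in time almost linear in $\delta+dN$, apart from factoring over finite fields.

\appendix

\section{Arithmetic in unramified extensions}

\begin{lemma}\label{lem-unr}
Let $\cO'=\cO[T]/\langle g\rangle$ have degree $f$, and work modulo $\pi^M$.
\begin{enumerate}
\item Let $\psi\in\F'[Z]$ be irreducible, and $\tilde f=f\deg\psi$. In $\Ot(\tilde f^2M)$ expected operations we can present the corresponding unramified extension $\cO''$ by one generator over $\cO$, with a root of $\psi$ in its residue field and an embedding $\cO'\to\cO''$. Applying the embedding to an element costs $\Ot(f\tilde fM)$.
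\item All $f$ conjugates of an element of $\cO'$ can be computed in $\Ot(f^2M\log q)$ operations.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We follow \cite{Sho94}. A random $y\in\F'[Z]/\langle\psi\rangle$ generates this field over $\F_q$ with probability at least $1/2$. Fix an $\F_q$-linear form $\Lambda$ with $\Lambda(1)\ne0$. For $z\in\{1,T,Z\}$, compute the first $2\tilde f$ terms of $\sum_j\Lambda(zy^j)X^{-j-1}$. This takes $\Ot(\tilde f^2)$ operations.

These series are fractions $A_z(X)/\tilde g(X)$, where $\tilde g$ is the minimal polynomial of $y$. The Berlekamp--Massey algorithm finds $\tilde g$ from the series with $z=1$. We retry unless $\deg\tilde g=\tilde f$, and in that case $z=A_z(y)/A_1(y)$. Lift $\tilde g$ to define $\cO''$, and lift the image of $T$ to a root of $g$ by Newton iteration. Horner's rule applies the embedding.

(2) We follow \cite{GS92}. Newton iteration gives the root $T_1$ of $g$ that is congruent to $T^q$. Let $T_i$ be the image of $T$ under the $i$-th power of Frobenius, viewed as a polynomial in $T$. Then $T_{i+j}=T_i(T_j)$. So logarithmically many multipoint evaluations over $\cO'/\pi^M$ give all the $T_i$. One more gives the conjugates of any element.
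\end{proof}

\section{An Eisenstein presentation of $\cO_L$}\label{app-eis}

Order the elements $B_J(\alpha)/\pi^{\lfloor\beta_J\rfloor}$ as $\omega_0,\dots,\omega_{m-1}$, with $v(\omega_i)=i/m$. They form an $\cO'$-basis of $\cO_L$. Our uniformizer is $\varpi:=\omega_1$ if $m>1$, and $\varpi:=\pi$ if $m=1$. Then $\cO_L=\cO'[\varpi]$, and the minimal polynomial of $\varpi$ over $K'$ is Eisenstein.

\begin{lemma}\label{lem-eis}
Let $M\ge\tau+2$. In $\Ot(fm^2M)$ operations we can compute the minimal polynomial of $\varpi$ modulo $\pi^M$. Within the same bound we can convert one element of $\cO_L/\pi^M$ from a polynomial in $\alpha$ to a polynomial in $\varpi$, or back.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-den}, each element of $\cO_L$ has the form $\pi^{-\lceil\tau\rceil}a(\alpha)$ with $a\in\cO'[x]$ and $\deg a<m$. Rounding $a$ modulo $\pi^{M+\lceil\tau\rceil}$ changes the element by a member of $\pi^M\cO_L$. So one product in $\cO_L/\pi^M$ costs $\Ot(fmM)$ operations, and the errors do not accumulate. Expanding $a$ in powers of $\varphi_k,\dots,\varphi_1$ gives its coordinates in the basis $(\omega_i)$. This has the same cost, because $k\le\log_2m$.

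Compute $1,\varpi,\dots,\varpi^m$ and their coordinates. Let $X$ be the matrix whose columns are the coordinates of the first $m$ powers. Since $v(\varpi^j)=j/m$, the entry $X_{ij}$ is divisible by $\pi$ for $i<j$, and is a unit for $i=j$. So $X\bmod\pi$ is triangular and invertible.

To solve $Xy=b$ modulo $\pi^M$, solve it modulo $\pi^{\lceil M/2\rceil}$, divide the residual by that power of $\pi$, and solve again for the remaining digits. At precision $1$, use substitution. The total cost is $\Ot(fm^2M)$.

Solving such a system converts an element to a polynomial in $\varpi$. For the element $\varpi^m$ it gives the minimal polynomial. The reverse conversion is a linear combination of the stored powers.
\end{proof}

In this presentation, multiplication modulo $\varpi^n$ costs $\Ot(f(m+n))$ operations. So does inversion of a unit, by Newton iteration. So does exact division by a power of $\varpi$, because $\varpi^m/\pi$ is a known unit.

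\section{Barriers to a linear time irreducibility test}\label{app-bar}

If $F$ is irreducible then every $\sigma_\theta$ equals $\delta/d$, and one expansion of $F$ over $K$ at the working precision costs only $\Ot(d+\delta)$. Our algorithm exceeds this cost for two main reasons.

\smallskip{\bf First issue.} A jump is guaranteed to multiply $\lambda-\tau$ only by $1+1/\ell$. Theorem \ref{thm-red} controls a relative precision of $\lambda-\tau$, and each new digit of the key uses up $\ell$ digits of that precision. A polylogarithmic number of jumps would seem to require tracking the change of $L$ inside the recursion of Algorithm \ref{alg-centre}.

\smallskip{\bf Second issue.} The changes of presentation in Lemmas \ref{lem-unr} and \ref{lem-eis} are quadratic in the degree. Fast modular composition does not apply directly to the second one, since $\varpi$ has denominators when written as a polynomial in $\alpha$.

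\end{document}
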